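\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title[A short proof of a scaling limit for indifference prices]
{A Short Proof of the Cohen--Dolinsky Scaling Limit for Utility Indifference Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cohen and Dolinsky showed that, in the Bachelier model with $n$ trading dates
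and risk aversion proportional to $n$, the exponential utility indifference
price of a path-dependent claim converges to the value of a volatility control
problem. We give a short proof of their theorem under its original assumptions.
The main observation is that Bass's construction realizes a discrete-time
martingale exactly as a Brownian integral, whose volatility penalty is at most
the normalized relative entropy of that martingale. The proof also gives an
explicit upper bound for the certainty equivalent price at every $n$.

\medskip
\noindent{\bf AMS Classification:} 91G10, 60G44

\noindent{\bf Keywords:} Utility indifference, Bass martingale, relative
entropy, discrete-time hedging
\end{abstract}

\maketitle

\section{Introduction}

An investor who rebalances at finitely many dates is left with a hedging error,
even when the underlying market is complete. The error shrinks as the dates
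become dense, but it continues to affect prices if the investor's risk aversion
grows at the same time.

Cohen and Dolinsky \cite{CD} determined this effect for path-dependent claims in
the Bachelier model. With $n$ equally spaced dates and risk aversion $n\ell$, the
indifference price converges to the value of a problem in which volatility is
controlled at a cost. The purpose of this note is to give a simpler proof of that
theorem.

Limits of this kind were obtained earlier for transaction costs by Barles and
Soner \cite{BS}, and for delayed information by Bank and Dolinsky \cite{BD}. The
proof in \cite{CD} has four ingredients: a duality theorem obtained by
compactness and separation, a sharp inequality for the energy of a drift, a
strong invariance principle, and a path-dependent stochastic differential
equation. Dolinsky and Zhang \cite{DZ1} later treated a class of vanilla claims
in any dimension, without the auxiliary power options of \cite{CD}, through
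classical solutions of a Hamilton--Jacobi--Bellman equation. In \cite{DZ2} they
used weak convergence to treat path-dependent claims in trinomial models, where
the penalty is different. Neither result contains the theorem of \cite{CD}, and
we know of no other proof of it.

Our argument runs as follows. For the upper bound, we hold a constant number of
power options and choose the stock position by backward induction, minimizing
over one real variable at each step. The first-order conditions produce a
discrete-time martingale. We write each of its increments as an increasing
function of the corresponding Brownian increment, and hence as a stochastic
integral. The entropy involves the logarithm of the derivative of this function,
and the integrand is a conditional expectation of the same derivative. Jensen's
inequality therefore bounds the volatility penalty by the entropy
(Lemma~\ref{lem:embed}). Since the embedding is exact and takes place on the given
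Wiener space, no limit theorem for martingales is needed. For the lower bound, we
change measure by a product of ratios of Gaussian densities. The only tools from
stochastic analysis in the proof are the It\^o isometry, Doob's inequality and
the martingale representation theorem \cite{RY}.

Several of these devices are classical. The embedding is due to Bass \cite{Bass},
and the formula for its integrand is a case of Clark's formula \cite{Clark}.
Computing entropy through an increasing map, one coordinate at a time, comes from
Talagrand's proof of his transport inequality \cite{Tal}. Obtaining a martingale
measure by minimizing an exponential moment is the method of Rogers \cite{Rog},
and a similar recursion appears in \cite{DZ2}. The reduction of the lower bound to
piecewise constant volatilities follows \cite{CD,DZ1}. The penalty itself is the
functional that bounds Gantert's specific relative entropy from below
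\cite{Gan,BU}. Her inequality concerns a fixed continuous martingale as the mesh
tends to zero, whereas we fix the grid and choose the interpolating martingale.
For a different interpolation, which relates entropy to a weighted quadratic
cost, see \cite{BBBL}. Our contribution is the use of Bass's construction to
compare the two costs at a fixed $n$.

Section~\ref{sec:2} describes the model and states the theorem. In
Section~\ref{sec:3} we prove two dual bounds and reduce the theorem to a
comparison between the discrete and continuous problems, which is established in
Section~\ref{sec:4}. Section~\ref{sec:5}, which is not needed for the proof,
discusses the role of the power options.

\section{The model and the main result}\label{sec:2}

Let $(W_t)_{t\in[0,T]}$ be a Wiener process on a complete probability space
$(\Omega,\calF,\PP)$, and let $(\calF_t)$ be its augmented natural filtration. We
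write $\E$ for the expectation under $\PP$. The interest rate is zero and the stock
price is
\[
X_t=X_0+\sigma W_t+\mu t,\qquad t\in[0,T],
\]
with constants $X_0,\sigma>0$ and $\mu\in\R$. Given $n$, put $\tau:=T/n$,
$t_k:=k\tau$, and $\Delta_kz:=z_{t_k}-z_{t_{k-1}}$ for a path $z$.

At time $t_{k-1}$ the investor may trade the stock. She may also buy, at a unit
price $h(n)>0$, power options that pay $|\Delta_kX|^3$ at time $t_k$. As in
\cite{CD}, we assume
\begin{align}
\lim_{n\to\infty}n^{3/2}h(n)&=\infty,\label{scale1}\\
\lim_{n\to\infty}nh(n)&=0.\label{scale2}
\end{align}
The set $\calA^n$ of strategies consists of all sequences
$(\gamma_k,\delta_k)_{1\le k\le n}$ in which $\gamma_k\in\R$ and $\delta_k\ge0$ are
$\calF_{t_{k-1}}$-measurable. The gain up to time $t_k$ is
\[
V_k^{\gamma,\delta}:=\sum_{i=1}^k
\Big(\gamma_i\Delta_iX+\delta_i\big(|\Delta_iX|^3-h(n)\big)\Big).
\]

Let $f:\calC[0,T]\to[0,\infty)$ be Lipschitz for the uniform norm $\|\cdot\|$, with
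constant $L$. The claim pays $f^n(X)$, where $f^n:=f\circ p^n$ and $p^n(z)$ is the
piecewise linear path through the points $(t_k,z_{t_k})$. For risk aversion
$\lambda>0$, its \emph{certainty equivalent price} and its \emph{utility
indifference price} are
\begin{align*}
c(n,\lambda)&:=\frac1\lambda\log\inf_{(\gamma,\delta)\in\calA^n}
\E\Big[\exp\Big(\lambda\big(f^n(X)-V_n^{\gamma,\delta}\big)\Big)\Big],\\
\pi(n,\lambda)&:=c(n,\lambda)-c^0(n,\lambda),
\end{align*}
where $c^0$ is the certainty equivalent price of the zero claim.

To describe the limit, let $\calV$ be the set of bounded nonnegative predictable
processes, let $g(y):=y-\log y-1$ with $g(0):=\infty$, and define
\[
\pi(\ell):=\sup_{\nu\in\calV}\E\Big[f\Big(X_0+\int_0^\cdot\sqrt{\nu_t}\,dW_t\Big)
-\frac1{2\ell T}\int_0^Tg\Big(\frac{\nu_t}{\sigma^2}\Big)dt\Big].
\]
This number is finite by Doob's inequality, because $f$ has linear growth and
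$g(y)\ge y/2-1$. The following theorem is proved at the end of
Section~\ref{sec:3}.

\begin{thm}[Cohen and Dolinsky \cite{CD}]\label{thm:main}
For every $\ell>0$,
\[
\lim_{n\to\infty}c(n,n\ell)=\lim_{n\to\infty}\pi(n,n\ell)=\pi(\ell).
\]
\end{thm}

\begin{rem}
The upper bound will be obtained in the explicit form
\begin{equation}\label{rate}
c(n,n\ell)\le\pi(\ell)+3L\big(nh(n)\big)^{1/3},\qquad n\ge1.
\end{equation}
Assumption \eqref{scale2} serves only to make the last term vanish, and
\eqref{scale1} enters only the lower bound.
\end{rem}

\section{Dual bounds and a comparison theorem}\label{sec:3}

Fix $\ell>0$ and put $\lambda:=n\ell$. Let $\rho$ be the $N(\mu\tau,\sigma^2\tau)$
density, which is the density of each $\Delta_kX$. Define $F:\R^n\to[0,\infty)$ by
$f^n(z)=F(\Delta_1z,\dots,\Delta_nz)$ for paths with $z_0=X_0$. Then $F$ is
$L$-Lipschitz in each coordinate. We abbreviate $(x_1,\dots,x_{k-1})$ to $x_{<k}$.

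We describe a discrete-time martingale by the conditional densities of its
increments. Let $\calK^n$ be the set of families $q=(q_1,\dots,q_n)$ of Borel
functions $q_k:\R^{k-1}\times\R\to(0,\infty)$ such that:
\begin{itemize}
\item each $q_k(x,\cdot)$ is a continuous probability density with mean zero;
\item each $|x_k|^3$ and each $\log q_k(x_{<k},x_k)$ is integrable under the
probability measure $Q(dx):=\prod_{k=1}^nq_k(x_{<k},x_k)\,dx$ on $\R^n$.
\end{itemize}
For $q\in\calK^n$, define the relative entropy, the total third moment and the
dual value by
\[
H(q):=\sum_{k=1}^n\int\log\frac{q_k(x_{<k},x_k)}{\rho(x_k)}\,dQ,\qquad
S(q):=\sum_{k=1}^n\int|x_k|^3\,dQ,\qquad
\Gamma(q):=\int F\,dQ-\frac{H(q)}\lambda .
\]
We also put $m(q):=\sup_{k,x}\int|y|^3q_k(x,y)\,dy$.

\begin{prop}\label{prop:dual}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] For every constant $\delta\ge0$ there is $q\in\calK^n$ with
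$c(n,\lambda)\le\Gamma(q)+\delta\big(nh(n)-S(q)\big)$.
\item[(ii)] If $q\in\calK^n$ and $m(q)\le h(n)$, then $c(n,\lambda)\ge\Gamma(q)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $r(y):=e^{-\lambda\delta(|y|^3-h(n))}\rho(y)$. Starting from $U_n:=F$,
define $U_{n-1},\dots,U_0$ by
\begin{equation}\label{recursion}
e^{\lambda U_{k-1}(x)}:=\min_{\gamma\in\R}
\int e^{\lambda(U_k(x,y)-\gamma y)}r(y)\,dy,\qquad x\in\R^{k-1}.
\end{equation}
To justify this, suppose that $U_k$ is $L$-Lipschitz in each coordinate. The
integral is then continuous in $(x,\gamma)$, and smooth and strictly convex in
$\gamma$. After division by $e^{\lambda U_k(x,0)}$, it lies between the two
functions
\[
\gamma\longmapsto\int e^{\lambda(\pm L|y|-\gamma y)}r(y)\,dy .
\]
These are positive and continuous, do not depend on $x$, and tend to infinity as
$|\gamma|\to\infty$. Hence there is a unique minimizer $\gamma_k(x)$, and both
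$\gamma_k(x)$ and $U_{k-1}(x)-U_k(x,0)$ are bounded in $x$. Uniqueness and
boundedness make $\gamma_k$ continuous. By \eqref{recursion}, $U_{k-1}$ is again
$L$-Lipschitz in each coordinate, so the induction continues.

Set
\[
q_k(x,y):=e^{\lambda(U_k(x,y)-U_{k-1}(x)-\gamma_k(x)y)}\,r(y).
\]
This is a probability density in $y$ by \eqref{recursion}, and the first-order
condition says that its mean is zero. The bounds above give
$|\log(q_k(x,y)/r(y))|\le C(1+|y|)$, with $C$ independent of $x$ and $y$. Thus $Q$
has moments of all orders, and $q\in\calK^n$. The product of the densities
telescopes:
\begin{equation}\label{telescope}
\prod_{k=1}^n\frac{q_k(x_{<k},x_k)}{\rho(x_k)}=e^{\lambda(F(x)-v(x)-U_0)},
\qquad
v(x):=\sum_{k=1}^n\Big(\gamma_k(x_{<k})x_k+\delta\big(|x_k|^3-h(n)\big)\Big).
\end{equation}
Here $v(\Delta_1X,\dots,\Delta_nX)$ is the gain of a strategy in $\calA^n$.
Integrating \eqref{telescope} against $\prod_k\rho(x_k)\,dx$ therefore gives
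$c(n,\lambda)\le U_0$. Taking logarithms in \eqref{telescope} and integrating
against $Q$ gives $U_0=\Gamma(q)+\delta(nh(n)-S(q))$, since each
$\gamma_k(x_{<k})x_k$ has mean zero.

(ii) Define a probability measure $\Q\sim\PP$ by
\[
\frac{d\Q}{d\PP}:=\prod_{k=1}^n\frac{q_k(\Delta_{<k}X,\Delta_kX)}{\rho(\Delta_kX)}.
\]
Under $\PP$, the increment $\Delta_kX$ has density $\rho$ and is independent of
$\calF_{t_{k-1}}$. Under $\Q$, its conditional density given $\calF_{t_{k-1}}$ is
therefore $q_k(\Delta_{<k}X,\cdot)$. For $(\gamma,\delta)\in\calA^n$, put
\[
Y_k:=\E_\Q\Big[\lambda f^n(X)-\log\frac{d\Q}{d\PP}\,\Big|\,\calF_{t_k}\Big]
-\lambda V_k^{\gamma,\delta}.
\]
On each event $\{|\gamma_k|+\delta_k\le j\}\in\calF_{t_{k-1}}$, the increment
$Y_k-Y_{k-1}$ is $\Q$-integrable. Its conditional mean there is nonnegative,
because $q_k$ is centered, $\delta_k\ge0$ and $m(q)\le h(n)$. These events exhaust
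$\Omega$, so Jensen's inequality yields
$\E_\Q[e^{Y_k}\mid\calF_{t_{k-1}}]\ge e^{Y_{k-1}}$. Consequently,
\[
\E\big[e^{\lambda(f^n(X)-V_n^{\gamma,\delta})}\big]
=\E_\Q\big[e^{Y_n}\big]\ge e^{Y_0}=e^{\lambda\Gamma(q)}.\qedhere
\]
\end{proof}

It remains to compare $\Gamma$ with the volatility control problem. The next
result does so, and is proved in Section~\ref{sec:4}.

\begin{thm}\label{thm:compare}
The dual values satisfy the following bounds.
\begin{enumerate}
\item[(i)] $\Gamma(q)\le\pi(\ell)+3L\,S(q)^{1/3}$ for every $n$ and every
$q\in\calK^n$.
\item[(ii)] For every $\epsilon>0$ there are $q^n\in\calK^n$, $n\ge1$, such that
$m(q^n)=O(n^{-3/2})$ and $\liminf_n\Gamma(q^n)\ge\pi(\ell)-\epsilon$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:dual}(i) with $\delta:=L(nh(n))^{-2/3}$, the slope of
the concave function $s\mapsto3Ls^{1/3}$ at $s=nh(n)$. By
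Theorem~\ref{thm:compare}(i) and concavity,
\[
c(n,n\ell)\le\pi(\ell)+3L\,S(q)^{1/3}+\delta\big(nh(n)-S(q)\big)
\le\pi(\ell)+3L\big(nh(n)\big)^{1/3}.
\]
This is \eqref{rate}, and \eqref{scale2} gives $\limsup_nc(n,n\ell)\le\pi(\ell)$.

By \eqref{scale1}, the families in Theorem~\ref{thm:compare}(ii) satisfy
$m(q^n)\le h(n)$ for large $n$. Proposition~\ref{prop:dual}(ii) then gives
$\liminf_nc(n,n\ell)\ge\pi(\ell)-\epsilon$. Hence $c(n,n\ell)\to\pi(\ell)$.

Finally, apply this conclusion to the zero claim. Since $g\ge0$ and $g(1)=0$, it
reads $c^0(n,n\ell)\to0$. Thus $\pi(n,n\ell)\to\pi(\ell)$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:compare}}\label{sec:4}

We first record two facts that serve both bounds. Let $\calH$ be the set of
nonnegative predictable processes in $L^2:=L^2(dt\otimes\PP)$. For $K\ge1$, let
$\calH_K$ consist of those with values in $[\sigma/K,\sigma K]$. For $a\in\calH$,
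put
\[
M^a:=X_0+\int_0^\cdot a_t\,dW_t,\qquad
I(a):=\frac1{2T}\,\E\int_0^Tg\Big(\frac{a_t^2}{\sigma^2}\Big)dt,\qquad
J(a):=\E f(M^a)-\frac{I(a)}\ell .
\]
By Doob's inequality, $a\mapsto\E f(M^a)$ is continuous in $L^2$. The truncations
$(a\vee(\sigma/K))\wedge\sigma K$ converge to $a$ in $L^2$ as $K\to\infty$. They do
not increase $I$, since $g$ decreases on $[0,1]$ and increases on $[1,\infty)$. As
$\calH_K\subset\{\sqrt\nu:\nu\in\calV\}\subset\calH$, it follows that
\begin{equation}\label{classes}
\pi(\ell)=\sup_{a\in\calH}J(a)=\sup_{K\ge1}\,\sup_{a\in\calH_K}J(a).
\end{equation}

Next, let $R_k:=\max_{t_{k-1}\le t\le t_k}|M^a_t-M^a_{t_{k-1}}|$. Then
$\|p^n(M^a)-M^a\|^3\le8\sum_kR_k^3$, and Doob's inequality gives
$\E R_k^3\le(3/2)^3\,\E|\Delta_kM^a|^3$. Therefore
\begin{equation}\label{interp}
\E\big|f^n(M^a)-f(M^a)\big|\le3L\Big(\sum_{k=1}^n\E|\Delta_kM^a|^3\Big)^{1/3}.
\end{equation}

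\subsection{Upper bound}

The following embedding is the main step of the proof.

\begin{lem}\label{lem:embed}
For every $q\in\calK^n$ there is $a\in\calH$ such that
$(\Delta_1M^a,\dots,\Delta_nM^a)$ has law $Q$ and $nI(a)\le H(q)$.
\end{lem}

\begin{proof}
Let $\varphi$ be the $N(0,\tau)$ density. Define Borel functions $G_k$ by
\[
\int_{-\infty}^{G_k(x,w)}q_k(x,y)\,dy=\int_{-\infty}^w\varphi(y)\,dy .
\]
Since $q_k(x,\cdot)$ is positive and continuous, $G_k(x,\cdot)$ is increasing and
$C^1$, with
\begin{equation}\label{jacobian}
q_k\big(x,G_k(x,w)\big)\,\partial_wG_k(x,w)=\varphi(w).
\end{equation}
Define recursively
\[
\xi_k:=G_k(\xi_{<k},\Delta_kW),\qquad D_k:=\partial_wG_k(\xi_{<k},\Delta_kW)>0.
\]
Then $\xi_k$ is $\calF_{t_k}$-measurable, and its conditional density given
$\calF_{t_{k-1}}$ is $q_k(\xi_{<k},\cdot)$. So $(\xi_1,\dots,\xi_n)$ has law $Q$, and
each $\xi_k$ is square integrable with conditional mean zero. The martingale
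representation theorem provides a predictable $a\in L^2$ with
\[
\xi_k=\int_{t_{k-1}}^{t_k}a_t\,dW_t,\qquad k=1,\dots,n.
\]

We identify $a$ by Gaussian integration by parts. If $Z$ is a centered Gaussian
variable and $\psi$ is increasing and $C^1$, then
$\E[Z\psi(Z)]=\E[Z^2]\,\E[\psi'(Z)]$. No growth condition is needed, as one sees
by applying Tonelli's theorem to $Z\int_0^Z\psi'(y)\,dy$. Now let
$t_{k-1}\le s<u\le t_k$ and $B\in\calF_s$. We use the It\^o isometry, and then the
above identity for $Z=W_u-W_s$, conditionally on $\calF_s$ and $W_{t_k}-W_u$:
\[
\E\Big[\one_B\int_s^ua_t\,dt\Big]=\E\big[\one_B(W_u-W_s)\,\xi_k\big]
=(u-s)\,\E[\one_BD_k].
\]
In particular, $D_k$ is integrable. The sets $(s,u]\times B$ form a $\pi$-system
that generates the predictable $\sigma$-field on $(t_{k-1},t_k]\times\Omega$. Hence
$a$ is the conditional expectation of $D_k$ given this $\sigma$-field, under the
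probability measure $\tau^{-1}dt\otimes\PP$. It follows that $a>0$ almost
everywhere, so we may take $a\in\calH$. Moreover, $\log D_k$ is integrable by
\eqref{jacobian}. Jensen's inequality and the It\^o isometry give
\begin{equation}\label{jensen}
\E\log D_k\le\frac1\tau\,\E\int_{t_{k-1}}^{t_k}\log a_t\,dt,\qquad
\E\xi_k^2=\E\int_{t_{k-1}}^{t_k}a_t^2\,dt .
\end{equation}
Using \eqref{jacobian}, and then $\E\xi_k=0$ and \eqref{jensen}, we obtain
\begin{align*}
\E\log\frac{q_k(\xi_{<k},\xi_k)}{\rho(\xi_k)}
&=\E\Big[\frac{(\xi_k-\mu\tau)^2}{2\sigma^2\tau}-\log\frac{D_k}\sigma
-\frac{(\Delta_kW)^2}{2\tau}\Big]\\
&\ge\frac1{2\tau}\,\E\int_{t_{k-1}}^{t_k}
\Big(\frac{a_t^2}{\sigma^2}-\log\frac{a_t^2}{\sigma^2}-1\Big)dt .
\end{align*}
Summing over $k$ yields $H(q)\ge nI(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}(i)]
Take $a$ from Lemma~\ref{lem:embed}. By \eqref{interp} and \eqref{classes},
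\begin{equation}\label{upper}
\Gamma(q)\le\E f^n(M^a)-\frac{I(a)}\ell\le J(a)+3L\,S(q)^{1/3}
\le\pi(\ell)+3L\,S(q)^{1/3},
\end{equation}
as claimed.
\end{proof}

\subsection{Lower bound}

Here it is enough to use conditionally Gaussian increments.

\begin{proof}[Proof of Theorem~\ref{thm:compare}(ii)]
By \eqref{classes}, there are $K$ and $a\in\calH_K$ with
$J(a)\ge\pi(\ell)-\epsilon$.

\emph{Step 1: approximation on the grid.} There are $a^n\in\calH_K$ that converge
to $a$ in $L^2$ and have the form
\begin{equation}\label{grid}
a^n_t=\alpha^n_k(\Delta_{<k}W),\qquad t\in(t_{k-1},t_k],
\end{equation}
with Borel functions $\alpha^n_k$ taking values in $[\sigma/K,\sigma K]$. Indeed,
consider the processes $\phi(W_{s_1},\dots,W_{s_j})\one_{(s,u]}$, where
$s_1,\dots,s_j\le s$ and $\phi$ is bounded and continuous. Their linear span is
dense among the predictable processes in $L^2$. Each of them is the $L^2$-limit of
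the processes of the form \eqref{grid} obtained by rounding all its times down to
the $n$-th grid. So the distance from $a$ to the processes of this form tends to
zero, and truncation to $[\sigma/K,\sigma K]$ does not increase that distance.
Since $y\mapsto g(y^2/\sigma^2)$ is Lipschitz on this interval, $J(a^n)\to J(a)$.

\emph{Step 2: the densities.} Put
$\xi_k:=\Delta_kM^{a^n}=\alpha_k^n(\Delta_{<k}W)\,\Delta_kW$. Because
$\alpha^n_k>0$, the Brownian increments can be recovered recursively from the
$\xi_k$. Thus $\alpha_k^n(\Delta_{<k}W)=\beta_k^n(\xi_{<k})$ for Borel functions
$\beta_k^n$ with values in $[\sigma/K,\sigma K]$. Let $q_k^n(x,\cdot)$ be the
$N(0,\beta_k^n(x)^2\tau)$ density. Then $q^n\in\calK^n$, the associated measure on
$\R^n$ is the law of $(\xi_1,\dots,\xi_n)$, and
$m(q^n)\le2(\sigma K)^3\tau^{3/2}$.

The relative entropy of $N(0,\beta^2\tau)$ with respect to
$N(\mu\tau,\sigma^2\tau)$ is $\frac12g(\beta^2/\sigma^2)+\mu^2\tau/(2\sigma^2)$.
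Hence $H(q^n)=nI(a^n)+\mu^2T/(2\sigma^2)$, and \eqref{interp} gives
\[
\Gamma(q^n)\ge J(a^n)-3L\big(n\,m(q^n)\big)^{1/3}-\frac{\mu^2T}{2\sigma^2n\ell}.
\]
The right-hand side converges to $J(a)\ge\pi(\ell)-\epsilon$.
\end{proof}

\section{The role of the power options}\label{sec:5}

Cohen and Dolinsky \cite{CD} ask whether \eqref{scale2} can be removed. The
answer depends on the claim.

\begin{rem}\normalfont
Suppose that $f(z)$ depends only on $z_T$. Then $f^n=f$, so the first inequality in
\eqref{upper} gives $\Gamma(q)\le\pi(\ell)$. Proposition~\ref{prop:dual}(i) with
$\delta=0$ now shows that $c(n,n\ell)\le\pi(\ell)$ for all $n$, by a strategy that
trades only the stock. Removing the options can only increase $c$, so the lower
bound persists. For such claims, Theorem~\ref{thm:main} therefore holds without
\eqref{scale2}, and also in the market with no power options. The latter
conclusion was proved in \cite{DZ1} under different assumptions on the payoff.
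\end{rem}

\begin{rem}\normalfont
For path-dependent claims, \eqref{scale2} cannot simply be dropped. Take
$T=\sigma=\ell=1$, $\mu=0$ and $h(n)\to\infty$. For constants $A,b\ge1$, let
\[
f(z):=A\min\Big\{\Big(1-\max_{s\le t}(z_s-z_t)\Big)^+,\ (z_1-z_0-b)^+\Big\}.
\]
Given $a\in\calH$, let $N:=M^a-X_0$ and let $N^*$ be its running maximum. By
It\^o's formula, the Az\'ema--Yor process \cite{AY} $e^{N^*}(1-N^*+N)$ equals
$1+\int e^{N^*}dN$. Stopped when $N=b$ or $N^*-N=1$, it is a bounded nonnegative
martingale. So $N$ reaches $b$ before $N^*-N$ reaches $1$ with probability at most
$e^{-b}$. Hence $\pi(1)\le Ae^{-b}$.

On the other hand, let $q_1$ be the $N(0,b^2)$ density and let $q_k(x,\cdot):=\rho$
for $k\ge2$. Then $H(q)/n=g(nb^2)/(2n)\to b^2/2$. We have $F(x)\ge A/2$ whenever
$x_1>2b$ and $\max_k|x_2+\dots+x_k|<1/4$. This event has $Q$-probability at least
$\kappa:=\PP(W_1>2)\,\PP(\|W\|<1/4)>0$. Proposition~\ref{prop:dual}(ii) and
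$c^0\le0$ give
\[
\liminf_{n\to\infty}\pi(n,n)\ge\liminf_{n\to\infty}c(n,n)\ge\frac{A\kappa-b^2}2 .
\]
This exceeds $Ae^{-b}$ if we first choose $b$ with $e^{-b}<\kappa/2$ and then take
$A$ large. The same example applies to the market with no power options.
\end{rem}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AY}
J.~Az\'ema and M.~Yor.
Une solution simple au probl\`eme de Skorokhod.
In \emph{S\'eminaire de Probabilit\'es XIII}, pages 90--115. Springer, 1979.

\bibitem{BBBL}
J.~Backhoff, M.~Beiglb\"ock, G.~Bifronte, and A.~Ley.
Bridging classical and martingale Schr\"odinger bridges.
arXiv:2604.01299, 2026.

\bibitem{BU}
J.~Backhoff-Veraguas and C.~Unterberger.
On the specific relative entropy between martingale diffusions on the line.
\emph{Electron. Commun. Probab.}, 28:1--12, 2023.

\bibitem{BD}
P.~Bank and Y.~Dolinsky.
A note on utility indifference pricing with delayed information.
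\emph{SIAM J. Financial Math.}, 12(2):SC31--SC43, 2021.

\bibitem{BS}
G.~Barles and H.~M. Soner.
Option pricing with transaction costs and a nonlinear Black--Scholes equation.
\emph{Finance Stoch.}, 2:369--397, 1998.

\bibitem{Bass}
R.~F. Bass.
Skorokhod imbedding via stochastic integrals.
In \emph{S\'eminaire de Probabilit\'es XVII}, pages 221--224. Springer, 1983.

\bibitem{Clark}
J.~M.~C. Clark.
The representation of functionals of Brownian motion by stochastic integrals.
\emph{Ann. Math. Statist.}, 41:1282--1295, 1970.

\bibitem{CD}
A.~Cohen and Y.~Dolinsky.
A scaling limit for utility indifference prices in the discretised Bachelier model.
\emph{Finance Stoch.}, 26(2):335--358, 2022. arXiv:2102.11968.

\bibitem{DZ1}
Y.~Dolinsky and X.~Zhang.
Scaling limits for exponential hedging in the Brownian framework.
\emph{SIAM J. Control Optim.}, 64(2):748--762, 2026. arXiv:2502.17186.

\bibitem{DZ2}
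Y.~Dolinsky and X.~Zhang.
Scaling limits for exponential hedging in trinomial models.
arXiv:2603.28948, 2026.

\bibitem{Gan}
N.~Gantert.
\emph{Einige grosse Abweichungen der Brownschen Bewegung}.
Doctoral thesis, Universit\"at Bonn, 1991.

\bibitem{RY}
D.~Revuz and M.~Yor.
\emph{Continuous Martingales and Brownian Motion}.
Springer, third edition, 1999.

\bibitem{Rog}
L.~C.~G. Rogers.
Equivalent martingale measures and no-arbitrage.
\emph{Stochastics Stochastics Rep.}, 51:41--49, 1994.

\bibitem{Tal}
M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geom. Funct. Anal.}, 6:587--600, 1996.

\end{thebibliography}

\end{document}
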